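\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Qsf}{\mathsf{Q}}

\title{Cross-constraints in Scott ideals\\ and products of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

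\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Cervelle, Gaudelier and Levy Patey: for $n\geq 2$, stable Ramsey's theorem for $n$-tuples and three colors does not computably reduce to finite products of its two-color version, stable or not. The new ingredient is that Liu's cross-constraint problem has solutions in every Scott ideal. We derive this from an elementary inequality about random $3$-colorings. Neither $\Gamma$-hyperimmunity nor cohesiveness is needed.
\end{abstract}

\section{Introduction}

Many combinatorial theorems assert that every \emph{instance} of some kind has a \emph{solution}. A statement of this form is called a \emph{problem}, and one may ask how much computation it takes to turn one problem into another. We write $\Psf\leq_c\Qsf$, and speak of a \emph{computable reduction}, when each instance $X$ of $\Psf$ computes an instance of $\Qsf$ all of whose solutions, joined with $X$, compute a solution to $X$. Only one call to $\Qsf$ is permitted, so this relation detects differences which are invisible in reverse mathematics. The number of colors in Ramsey's theorem is one of them.

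\subsection{Ramsey's theorem}

An instance of $\RT^n_k$ is a coloring $g:[\NN]^n\to k$ of the $n$-element sets of integers. A solution is an infinite \emph{$g$-homogeneous} set, that is, an infinite $H$ such that $g$ takes a single value on $[H]^n$. The coloring is \emph{stable} if $\lim_y g(\vec x,y)$ exists for each $\vec x\in[\NN]^{n-1}$, and $\SRT^n_k$ is the problem $\RT^n_k$ limited to stable instances.

The effective study of these problems goes back to Jockusch~\cite{jockusch}, and was developed by Seetapun and Slaman~\cite{seetapun} and by Cholak, Jockusch and Slaman~\cite{cjs}. Two successive calls to $\RT^n_2$ solve an instance of $\RT^n_3$. One call does not suffice: Patey~\cite[Corollary 3.14]{patey} showed that $\SRT^n_k\not\leq_c\RT^n_\ell$ whenever $n\geq2$ and $k>\ell\geq2$.

\subsection{Products of problems}

Between these two situations lies that of several simultaneous calls. An instance of $\Qsf^*$ is a finite list of instances of $\Qsf$, and a solution consists of one solution for each entry. Answering a question of Cholak, Dzhafarov, Hirschfeldt and Patey~\cite{cdhp}, Liu~\cite{liu} showed that $\SRT^2_3\not\leq_c(\SRT^2_2)^*$. Cervelle, Gaudelier and Levy Patey~\cite{cgl} extended this to unstable colorings and to all exponents:
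\[
\SRT^n_3\not\leq_c(\RT^n_2)^*\qquad\text{for every }n\geq2.
\]

Their proof, the only earlier one we know of, rests on Liu's $\Gamma$-hyperimmunity, an invariant defined from a hierarchy of well-founded trees. They construct a $\Gamma$-hyperimmune coloring, show that the cohesiveness principle preserves the invariant, and quote Liu's difficult theorem that the cross-constraint problem preserves it too.

We reprove the separation in full (Theorem~\ref{thm:main}) without this machinery. We show that the cross-constraint problem needs no invariant of its own, because every PA degree solves it (Theorem~\ref{thm:basis}). For $n=2$, the hard $3$-coloring can then be obtained from any $\Delta^0_2$ Cohen $1$-generic over a low PA degree. No result of \cite{cgl} or \cite{liu} is assumed.

\subsection{Definitions and notation}\label{sec:notation}

Our notation for computability follows Soare~\cite{soare}. In particular $W_e^Z$ is the $e$-th $Z$-c.e.\ set. A tuple of sets used as an oracle stands for its join. For a string $\rho$, we write $[\rho]$ for the class of its infinite extensions and $\rho X$ for concatenation. The uniform measure on $3^\NN$ is denoted by $\mu$.

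A set $P$ is \emph{PA over} $Z$ if it computes a member of each non-empty $\Pi^0_1(Z)$ class. Such a $P$ computes $Z$. A \emph{Turing ideal} is a non-empty family $\M$ of sets closed under join and downward under $\leq_T$. A class is $\Pi^0_1(\M)$ if it is $\Pi^0_1(Z)$ for some $Z\in\M$. The ideal $\M$ is a \emph{Scott ideal} if each non-empty $\Pi^0_1(\M)$ class has a member in $\M$.

Besides the limit lemma and the Lebesgue density theorem, we use three classical facts.
\begin{itemize}
\item[(F1)] For each $Z$, some $P$ is PA over $Z$ and satisfies $P'\leq_T Z'$ (Jockusch and Soare~\cite{js}).
\item[(F2)] If $P$ is PA over $Z$, then $Z$ belongs to a Scott ideal whose members are all $P$-computable (Scott~\cite{scott}).
\item[(F3)] If $g:[\NN]^{n+1}\to2$ is $Z$-computable and $P$ is PA over $Z'$, then $P$ computes an infinite \emph{pre-homogeneous} set for $g$, that is, a set on which the color of an increasing tuple does not depend on its last entry (Jockusch~\cite[Lemma 5.4]{jockusch}; see also~\cite{hj}).
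\end{itemize}

\subsection{Organization of the paper}

Section~\ref{sec:ideas} outlines the argument and says where its parts come from. Section~\ref{sec:framework} builds weak homogeneous sets, given an ideal with a certain closure property. Section~\ref{sec:basis} shows that all Scott ideals have this property. Section~\ref{sec:reducibility} concludes.

\section{Core ideas}\label{sec:ideas}

\subsection{Cross-constraint techniques}

The overall strategy is due to Liu~\cite{liu}. Suppose that a $3$-coloring $f$ of the integers is coded by a tuple of $2$-colorings, in the sense that homogeneous sets for the tuple always compute one for $f$. Once the decoding procedures are fixed, the pairs $(X,Y)$ such that the tuple $Y$ codes the $3$-coloring $X$ form a $\Pi^0_1$ class. If $f$ is typical, many $X$ occur in this class. One then looks for two members such that $X^0$ and $X^1$ have no common solution, while $Y^0$ and $Y^1$ have one. From that common solution nothing can be decoded.

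The difficulty is that the construction continues inside the sets where $Y^0$ and $Y^1$ agree. So $f$, which has to be $\Delta^0_2$, must remain typical relative to them. This is the purpose of $\Gamma$-hyperimmunity.

\subsection{Bounding the points of agreement}

Agreeing infinitely often is a $\Pi^0_2$ property. Agreeing somewhere in each interval of a given computable sequence is a $\Pi^0_1$ property. We shall compute suitable intervals, after which weak K\"onig's lemma supplies the two members.

The intervals come from a dichotomy for each component $Y_s$ of $Y$. If one value of $Y_s$ serves a positive measure of colorings $X$, we fix that value, and agreement is automatic. Otherwise we can effectively find an interval on which each possible pattern of $Y_s$ serves only a small measure of colorings. A random pair $X^0,X^1$ that differ everywhere is then unlikely to receive complementary patterns, however the patterns are assigned. A union bound handles all components and all intervals together.

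Fixing as many components as possible is an idea from Liu's proof of his $\Delta^0_2$ basis theorem. The probabilistic estimate is a case of hypercontractivity~\cite{bonami,ag}, applied as in the work of Bogdanov and Mossel~\cite{bm} on extracting common random bits. We prove the case we need. The contribution of this article is its use to bound the points of agreement.

\subsection{Colorings of tuples}

We force directly with colorings of pairs, in the manner of \cite{seetapun,cjs}, so that no cohesive set is needed. The passage from pairs to $n$-tuples is the induction of~\cite{cgl}.

\section{General framework}\label{sec:framework}

\subsection{Left-positive classes}

For $r\in\NN$, let $\X_r=3^\NN\times(2^\NN)^r$. Its elements are written $(X,Y)$ with $Y=(Y_s)_{s<r}$. For $\P\subseteq\X_r$, let $\pi(\P)$ be the projection of $\P$ to $3^\NN$. By compactness, if $\P$ is $\Pi^0_1(Z)$ then so is $\pi(\P)$, uniformly. Hence the statement $\mu(\pi(\P))<\delta$ is $\Sigma^0_1(Z)$, uniformly in the rational $\delta$ and an index of $\P$.

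\begin{definition}
A closed class $\P\subseteq\X_r$ is \emph{left-positive} if $\mu(\pi(\P))>0$. A \emph{cross pair} of $\P$ consists of two members $(X^0,Y^0)$ and $(X^1,Y^1)$ such that
\begin{itemize}
\item $X^0(x)=X^1(x)$ for only finitely many $x$;
\item for each $s<r$, $Y^0_s(x)=Y^1_s(x)$ for infinitely many $x$.
\end{itemize}
\end{definition}

\begin{definition}
A Turing ideal $\M$ is a \emph{strong cross-constraint ideal} if, for all $r$, each left-positive $\Pi^0_1(\M)$ subclass of $\X_r$ has a cross pair in $\M$.
\end{definition}

The cross-constraint problem and the cross-constraint ideals of~\cite{cgl} concern the special case $\pi(\P)=3^\NN$.

\subsection{Parameterized theorem}

\begin{theorem}\label{thm:param}
Let $\M$ be a strong cross-constraint ideal, and let $f\in3^\NN$ lie in no $\Pi^0_1(\M)$ class of measure zero. For all $Z\in\M$ and all $g_0,\dots,g_{r-1}:[\NN]^2\to2$ in $\M$, there are infinite $g_s$-homogeneous sets $G_s$, for $s<r$, such that $Z\oplus\vec G$ computes no infinite $f$-homogeneous set.
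\end{theorem}

\begin{proof}
Suppose not. If some $g_s$ has an infinite homogeneous set $H\in\M$, then deleting $g_s$ and replacing $Z$ by $Z\oplus H$ gives another counterexample. So we may assume that no $g_s$ has an infinite homogeneous set in $\M$. (This may leave $r=0$, which the argument allows.)

Let $\alpha\in2^r$ be a choice of one color for each $g_s$. An \emph{$\alpha$-condition} is a pair $(\vec F,\vec A)$ of $r$-tuples of sets such that, for each $s<r$,
\begin{itemize}
\item the \emph{stem} $F_s$ is finite, and the \emph{reservoir} $A_s$ is an infinite set in $\M$ lying above $F_s$;
\item $g_s(x,y)=\alpha(s)$ whenever $x\in F_s$, $y\in F_s\cup A_s$ and $x<y$.
\end{itemize}
Among $\alpha$-conditions, $(\vec E,\vec B)\leq(\vec F,\vec A)$ means that $F_s\subseteq E_s\subseteq F_s\cup A_s$ and $B_s\subseteq A_s$ for all $s$. The possible outputs of an index $e$ below a condition $c$ form the set
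\[
V_e(c)=\bigcup\big\{W_e^{Z\oplus\vec E}:(\vec E,\vec B)\leq c\big\}.
\]
For $j<3$, say that $c$ is \emph{committed to $(e,j)$} if $V_e(d)$ is an infinite subset of $f^{-1}(j)$ for every $d\leq c$. This property passes to extensions of $c$.

\begin{lemma}\label{lem:committed}
Each $\alpha$-condition has an extension committed to some $(e,j)$.
\end{lemma}

\begin{proof}
Suppose that $c$ has none. We build a decreasing sequence of conditions below $c$ by interleaving two kinds of steps.

\emph{Enlarging the $s$-th stem}, done infinitely often for each $s<r$. Let $(\vec F,\vec A)$ be the current condition. For some $x\in A_s$, the set $\{y\in A_s:y>x,\ g_s(x,y)=\alpha(s)\}$ is infinite. Otherwise a greedy search would compute from $A_s\oplus g_s$ an infinite $g_s$-homogeneous set of color $1-\alpha(s)$. Add such an $x$ to $F_s$, and take the corresponding set as the new reservoir.

\emph{Defeating $(e,j)$}, done once for each pair. The current condition is not committed to $(e,j)$, so it has an extension $d$ such that $V_e(d)$ is finite or contains some $x$ with $f(x)\neq j$. In the first case, move to $d$. In the second, move to some $(\vec E,\vec B)\leq d$ with $x\in W_e^{Z\oplus\vec E}$, and remove from its reservoirs all numbers up to the use of this computation.

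Let $G_s$ be the union of the $s$-th stems. It is infinite and $g_s$-homogeneous. By the use principle, $W_e^{Z\oplus\vec G}\subseteq V_e(d)$ for each condition $d$ of the sequence. So the step for $(e,j)$ ensures that $W_e^{Z\oplus\vec G}$ is finite or not contained in $f^{-1}(j)$. Thus $Z\oplus\vec G$ computes no infinite $f$-homogeneous set, against our supposition.
\end{proof}

Apply Lemma~\ref{lem:committed} to each $\alpha\in2^r$ in turn, starting each time with empty stems and with the reservoirs produced by the previous application (at first, $\NN$). Shrink all reservoirs to the last ones obtained. This gives a single tuple $\vec A$ and, for every $\alpha$, an $\alpha$-condition $c_\alpha=(\vec F^\alpha,\vec A)$ committed to some $(e_\alpha,j_\alpha)$.

From now on we regard the component $Y_s$ of a point of $\X_r$ as a coloring of $A_s$, through the increasing enumeration of $A_s$, which is in $\M$. Call a tuple $\vec E$ of finite sets \emph{$(\alpha,Y)$-good} if, for each $s<r$, we have $E_s\subseteq A_s$, and both $Y_s$ on $E_s$ and $g_s$ on $[E_s]^2$ take only the value $\alpha(s)$. Taking unions of tuples componentwise, put
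\begin{align*}
U_\alpha(Y)&=\bigcup\big\{W_{e_\alpha}^{Z\oplus(\vec F^\alpha\cup\vec E)}:\vec E\text{ is }(\alpha,Y)\text{-good}\big\},\\
\P&=\big\{(X,Y)\in\X_r:U_\alpha(Y)\subseteq X^{-1}(j_\alpha)\text{ for all }\alpha\in2^r\big\}.
\end{align*}
The class $\P$ is $\Pi^0_1(Z\oplus\vec g\oplus\vec A)$.

\begin{lemma}\label{lem:positive}
The class $\P$ is left-positive.
\end{lemma}

\begin{proof}
Using the infinite pigeonhole principle at each point of $A_s$ in turn, choose $Y_s:A_s\to2$ so that for every finite $E\subseteq A_s$ the set
\[
B_s(E)=\{y\in A_s:\text{for all }x\in E,\ x<y\text{ and }g_s(x,y)=Y_s(x)\}
\]
is infinite. Although $Y_s$ need not be in $\M$, each $B_s(E)$ is. If $\vec E$ is $(\alpha,Y)$-good, then the stems $\vec F^\alpha\cup\vec E$ with the reservoirs $B_s(E_s)$ form an extension of $c_\alpha$. Hence $U_\alpha(Y)\subseteq V_{e_\alpha}(c_\alpha)\subseteq f^{-1}(j_\alpha)$ for all $\alpha$, that is, $(f,Y)\in\P$. The $\Pi^0_1(\M)$ class $\pi(\P)$ contains $f$, so its measure is positive.
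\end{proof}

By Lemma~\ref{lem:positive}, $\P$ has a cross pair $(X^0,Y^0),(X^1,Y^1)$ in $\M$. For each $s<r$, choose a color $\alpha(s)$ such that
\[
B_s=\{x\in A_s:Y^0_s(x)=Y^1_s(x)=\alpha(s)\}
\]
is infinite. Then $d=(\vec F^\alpha,\vec B)$ extends $c_\alpha$. Any extension of $d$ adds to the stems a tuple which is both $(\alpha,Y^0)$-good and $(\alpha,Y^1)$-good. Therefore
\[
V_{e_\alpha}(d)\subseteq U_\alpha(Y^0)\cap U_\alpha(Y^1)\subseteq\{x:X^0(x)=X^1(x)=j_\alpha\}.
\]
The last set is finite, whereas $c_\alpha$ is committed to $(e_\alpha,j_\alpha)$. This contradiction proves Theorem~\ref{thm:param}.
\end{proof}

\section{A cross-constraint basis theorem}\label{sec:basis}

\subsection{Combinatorial lemmas}

Draw $(X^0,X^1)\in3^\NN\times3^\NN$ by choosing $(X^0(x),X^1(x))$ uniformly among the six ordered pairs of distinct colors, independently for each $x$. Let $\nu$ be the resulting measure. Both of its marginals are $\mu$, and almost surely $X^0$ and $X^1$ differ everywhere. The first lemma is a hypercontractive inequality, proved by the usual induction on coordinates.

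\begin{lemma}\label{lem:hyper}
For all Borel $\A,\B\subseteq3^\NN$, we have $\nu(\A\times\B)\leq\mu(\A)^{1/2}\mu(\B)^{3/4}$.
\end{lemma}

\begin{proof}
Borel sets can be approximated in $\mu$-measure by clopen sets, and the marginals of $\nu$ are $\mu$. So we may assume that $\A$ and $\B$ depend only on the first $N$ coordinates. We use induction on $N$, the case $N=0$ being trivial.

For $i<3$, let $\A_i=\{X:iX\in\A\}$, $\B_i=\{X:iX\in\B\}$ and $a_i=\mu(\A_i)^{1/2}$. With indices modulo $3$, the induction hypothesis and H\"older's inequality give
\begin{align*}
\nu(\A\times\B)=\frac16\sum_{i\neq j}\nu(\A_i\times\B_j)
&\leq\frac13\sum_{j<3}\frac{a_{j+1}+a_{j+2}}{2}\,\mu(\B_j)^{3/4}\\
&\leq\Big(\frac1{48}\sum_{i<j<3}(a_i+a_j)^4\Big)^{1/4}\mu(\B)^{3/4}.
\end{align*}
For all reals $a$ and $b$,
\[
3(a+b)^4\leq3(a+b)^4+3(a-b)^4+2(a^2-b^2)^2=8a^4+32a^2b^2+8b^4.
\]
Summing over the three pairs, we get
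\[
3\sum_{i<j<3}(a_i+a_j)^4\leq16(a_0^2+a_1^2+a_2^2)^2=144\,\mu(\A)^2.
\]
So the factor in front of $\mu(\B)^{3/4}$ is at most $\mu(\A)^{1/2}$.
\end{proof}

The second lemma follows the argument of~\cite[Theorem 1]{bm}.

\begin{lemma}\label{lem:agree}
Let $\D\subseteq3^\NN$ be Borel, let $I$ be a finite set, and let $\varepsilon>0$. Let $u:\D\to2^I$ be a Borel map whose fibers have measure at most $\varepsilon^4$. Then
\[
\nu\big(\{(X^0,X^1)\in\D^2:u(X^0)\text{ and }u(X^1)\text{ agree nowhere on }I\}\big)\leq\varepsilon.
\]
\end{lemma}

\begin{proof}
For $\tau\in2^I$, let $p_\tau=\mu(u^{-1}(\tau))$, and let $\bar\tau=1-\tau$, the only element of $2^I$ that agrees nowhere with $\tau$. By Lemma~\ref{lem:hyper}, the measure in question is at most
\[
\sum_\tau p_\tau^{1/2}p_{\bar\tau}^{3/4}\leq\varepsilon\sum_\tau\sqrt{p_\tau p_{\bar\tau}}\leq\varepsilon\sum_\tau\frac{p_\tau+p_{\bar\tau}}2\leq\varepsilon.\qedhere
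\]
\end{proof}

\subsection{Cross-constraint PA basis theorem}

\begin{theorem}\label{thm:basis}
Every Scott ideal is a strong cross-constraint ideal.
\end{theorem}

\begin{proof}
Let $\M$ be a Scott ideal and let $\P\subseteq\X_r$ be a left-positive $\Pi^0_1(\M)$ class. Say that a component $s<r$ is \emph{locked} in a class if all members $(X,Y)$ of the class have the same $Y_s$. Replace $\P$ by a left-positive $\Pi^0_1(\M)$ subclass with as many locked components as possible, and let $S$ be the set of the other components. By maximality,
\begin{equation}\label{eq:null}
\mu\big(\pi(\{(X,Y)\in\P:Y_s=R\})\big)=0\quad\text{for all }s\in S\text{ and }R\in2^\NN\cap\M.
\end{equation}

By the density theorem, $\pi(\P)$ has relative measure greater than $3/4$ in some cylinder $[\rho]$. Replace $\P$ by $\{(X,Y):(\rho X,Y)\in\P\}$. The components outside $S$ stay locked, \eqref{eq:null} still holds, and prefixing $\rho$ turns a cross pair of the new class into one of the old class. So we may assume that $\D=\pi(\P)$ has measure greater than $3/4$.

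Fix $Z\in\M$ such that $\P$ is $\Pi^0_1(Z)$. For $s\in S$ and a binary string $\sigma$, let
\[
\D_{s,\sigma}=\pi(\{(X,Y)\in\P:Y_s\in[\sigma]\}).
\]

\begin{lemma}\label{lem:small}
For each $s\in S$ and each rational $\delta>0$, all sufficiently long $\sigma$ satisfy $\mu(\D_{s,\sigma})<\delta$.
\end{lemma}

\begin{proof}
The strings $\sigma$ with $\mu(\D_{s,\sigma})\geq\delta$ form a tree whose complement is $Z$-c.e. If this tree is infinite, then its paths form a non-empty $\Pi^0_1(Z)$ class, so it has a path $R\in\M$. The decreasing intersection $\bigcap_m\D_{s,R\upharpoonright m}$ has measure at least $\delta$. By compactness it equals $\pi(\{(X,Y)\in\P:Y_s=R\})$, which contradicts~\eqref{eq:null}.
\end{proof}

Let $\varepsilon_t=2^{-t-2}/(r+1)$ and $m_0=0$. Given $m_t$, search for $m_{t+1}>m_t$ such that
\begin{equation}\label{eq:intervals}
\mu(\D_{s,\sigma})<2^{-m_t}\varepsilon_t^4\quad\text{for all }s\in S\text{ and all }\sigma\text{ of length }m_{t+1}.
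\end{equation}
This is a $\Sigma^0_1(Z)$ condition, and the search succeeds by Lemma~\ref{lem:small}. So the sequence of intervals $I_t=[m_t,m_{t+1})$ is $Z$-computable.

Let $\Q$ be the class of all pairs $(X^0,Y^0),(X^1,Y^1)$ of members of $\P$ such that
\begin{itemize}
\item $X^0$ and $X^1$ differ everywhere;
\item for all $s\in S$ and all $t$, $Y^0_s$ and $Y^1_s$ agree at some point of $I_t$.
\end{itemize}
The class $\Q$ is $\Pi^0_1(Z)$. Its members are cross pairs, because $Y^0_s=Y^1_s$ for $s\notin S$. Since $\M$ is a Scott ideal, it remains only to show that $\Q$ is non-empty.

For $X\in\D$, let $L(X)$ be the lexicographically least $Y$ with $(X,Y)\in\P$, the components of $Y$ being interleaved into one sequence. The map $L$ is Borel, since each initial segment of $L(X)$ is determined by which of finitely many closed sets contain $X$.

Fix $s\in S$ and $t\in\NN$. Each fiber of the map $X\mapsto L(X)_s\upharpoonright I_t$ is covered by $2^{m_t}$ sets $\D_{s,\sigma}$ with $|\sigma|=m_{t+1}$. By~\eqref{eq:intervals}, its measure is at most $\varepsilon_t^4$. By Lemma~\ref{lem:agree}, the pairs $(X^0,X^1)\in\D^2$ for which $L(X^0)_s$ and $L(X^1)_s$ agree nowhere on $I_t$ have $\nu$-measure at most $\varepsilon_t$.

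The union of these exceptional sets, over all $s$ and $t$, has measure at most $r\sum_t\varepsilon_t<1/2$. On the other hand, $\nu(\D^2)\geq1-2(1-\mu(\D))>1/2$. So some $(X^0,X^1)\in\D^2$ differ everywhere and avoid all the exceptional sets. Then $(X^0,L(X^0)),(X^1,L(X^1))$ is a member of $\Q$.
\end{proof}

Together with (F2), this gives the following corollary.

\begin{corollary}\label{cor:pa}
If $P$ is PA over $Z$, then $P$ computes a cross pair of every left-positive $\Pi^0_1(Z)$ class.
\end{corollary}

\begin{remark}
By Corollary~\ref{cor:pa}, the low, cone avoidance and non-$\Sigma^0_1$ preservation basis theorems of~\cite[Section 4]{cgl} follow from their classical versions, applied to the class of completions of Peano arithmetic. So do the hyperimmune-free and superlow basis theorems for cross pairs. The last of these was considered unlikely in~\cite[Section 4.6]{cgl}.
\end{remark}

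\section{Reducibility results}\label{sec:reducibility}

The hard instance comes from the standard construction of a $1$-generic.

\begin{lemma}\label{lem:generic}
For every set $P$, some $P'$-computable $f\in3^\NN$ lies in no $\Pi^0_1(P)$ class of measure zero.
\end{lemma}

\begin{proof}
Let $\C_0,\C_1,\dots$ be the usual listing of the $\Pi^0_1(P)$ subclasses of $3^\NN$, and let $\rho_0$ be the empty string. Given $\rho_e$, ask $P'$ whether $[\rho_e]\subseteq\C_e$. If so, $\C_e$ has positive measure, and we put $\rho_{e+1}=\rho_e0$. If not, search for a proper extension $\rho_{e+1}$ of $\rho_e$ whose cylinder misses $\C_e$. Let $f=\bigcup_e\rho_e$.
\end{proof}

\begin{proposition}\label{prop:all-n}
For every $n\geq2$ and every set $Z$, there is a $Z^{(n-1)}$-computable $f:\NN\to3$ with the following property. Any finitely many $Z$-computable colorings $g_0,\dots,g_{r-1}:[\NN]^n\to2$ have respective infinite homogeneous sets $G_0,\dots,G_{r-1}$ such that $Z\oplus\vec G$ computes no infinite $f$-homogeneous set.
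\end{proposition}

\begin{proof}
We use induction on $n$, for all $Z$ at once.

Let $n=2$. By (F1), take $P$ PA over $Z$ with $P'\leq_T Z'$. By (F2), take a Scott ideal $\M$ of $P$-computable sets with $Z\in\M$. Lemma~\ref{lem:generic} gives $f\leq_T Z'$ lying in no $\Pi^0_1(\M)$ class of measure zero. Theorems~\ref{thm:basis} and~\ref{thm:param} show that $f$ has the required property.

The step from $n$ to $n+1$ is as in~\cite[Section 5.2]{cgl}. By (F1), take $P$ PA over $Z'$ with $P'\leq_T Z''$. Let $f$ be given by the induction hypothesis for $n$ and $P$, so that $f\leq_T P^{(n-1)}\leq_T Z^{(n)}$. Let $g_0,\dots,g_{r-1}:[\NN]^{n+1}\to2$ be $Z$-computable. By (F3), each $g_s$ has a $P$-computable pre-homogeneous set $\{x^s_0<x^s_1<\cdots\}$. Define $P$-computable colorings of $[\NN]^n$ by
\[
\widehat g_s(i_1,\dots,i_n)=g_s(x^s_{i_1},\dots,x^s_{i_n},x^s_{i_n+1})\qquad(i_1<\dots<i_n).
\]
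Take infinite $\widehat g_s$-homogeneous sets $H_s$ such that $P\oplus\vec H$ computes no infinite $f$-homogeneous set. Then $G_s=\{x^s_i:i\in H_s\}$ is infinite and $g_s$-homogeneous, and $Z\oplus\vec G\leq_T P\oplus\vec H$.
\end{proof}

\begin{theorem}[Cervelle, Gaudelier and Levy Patey~\cite{cgl}]\label{thm:main}
If $n\geq2$, then $\SRT^n_3\not\leq_c(\RT^n_2)^*$. In particular, $\RT^n_3\not\leq_c(\RT^n_2)^*$.
\end{theorem}

\begin{proof}
Let $h_1=f\leq_T\emptyset^{(n-1)}$ be given by Proposition~\ref{prop:all-n} for $Z=\emptyset$. Applying the limit lemma $n-1$ times, we obtain colorings $h_i:[\NN]^i\to3$, for $2\leq i\leq n$, such that
\[
h_i\leq_T\emptyset^{(n-i)}\qquad\text{and}\qquad h_{i-1}(\vec x)=\lim_y h_i(\vec x,y).
\]
Thus $h_n$ is a computable instance of $\SRT^n_3$. An infinite $h_i$-homogeneous set is $h_{i-1}$-homogeneous, so every solution to $h_n$ is $f$-homogeneous.

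An $h_n$-computable instance of $(\RT^n_2)^*$ is a finite list of computable colorings. By the choice of $f$, it has a solution $\vec G$ which computes no infinite $f$-homogeneous set. Hence $h_n\oplus\vec G$ computes no solution to $h_n$.
\end{proof}

\end{document}
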